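\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of Aval's basis theorem for hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\QED{\hfill$\Box$\par\medskip}
\def\proof{\noindent{\it Proof. }}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1:} {\it #2}\par\medskip}

\numberwithin{equation}{section}

\begin{document}

\maketitle

{\bf Abstract:} {\small For a hook $\mu=(K+1,1^L)$, Aval described $n!$ monomial derivatives of $\Delta_\mu$, indexed by drawings, which form a basis of the Garsia--Haiman module $M_\mu$. He also found generators for the annihilator of $\Delta_\mu$. We give a short, self-contained proof of both results. To each drawing we attach an explicit element of $M_\mu$ whose leading monomial is the monomial of the drawing. This is checked by expanding $\Delta_\mu$ along its first row, and it gives linear independence at once. The spanning property and the generators then follow by counting dimensions.}

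\section{Introduction}

Let $\mu$ be a partition of $n$ and let $R=\Q[x_1,\ldots,x_n,y_1,\ldots,y_n]$. Write $(p_j,q_j)$, $1\le j\le n$, for the row and column coordinates of the cells of $\mu$, counted from $0$, and put $\Delta_\mu=\det(x_i^{p_j}y_i^{q_j})$. A polynomial $P\in R$ defines a differential operator $P(\partial)$, in which each variable is replaced by the corresponding partial derivative. The Garsia--Haiman module and the annihilator ideal are
$$M_\mu=\{P(\partial)\Delta_\mu:\ P\in R\},\qquad I_\mu=\{P\in R:\ P(\partial)\Delta_\mu=0\},$$
so that $M_\mu\cong R/I_\mu$. In their work on Macdonald polynomials, A.~Garsia and M.~Haiman [7] conjectured that $\dim M_\mu=n!$. Haiman [11] proved this by means of Hilbert schemes, and S.~Griffeth [10] has recently given a proof through Cherednik algebras.

We are concerned with the hook $\mu=(K+1,1^L)$, where $K,L\ge0$ and $n=K+L+1$. Up to sign, $\Delta_\mu$ is then
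$$\Delta_{K,L}=\det\big(x_i^L,\ \ldots,\ x_i,\ 1,\ y_i,\ \ldots,\ y_i^K\big)_{1\le i\le n}.$$
In this case J.-C.~Aval [5] defined a set $\mathcal D_{K,L}$ of drawings, and a monomial $m_D$ for each drawing $D$ (see section 2). His main result, which gathers subsection 2.2 and Theorems 1, 2 and 3 of [5], is the following.

\statement{Theorem 1 (Aval)}{Let $\mu=(K+1,1^L)$.
\begin{enumerate}
\item[(a)] There are $n!$ drawings, and $\{m_D(\partial)\Delta_\mu\}_{D\in\mathcal D_{K,L}}$ is a basis of $M_\mu$.
\item[(b)] $I_\mu$ is equal to the ideal $J$ generated by the products $x_iy_i$, the products of $L+1$ distinct $x$-variables, the products of $K+1$ distinct $y$-variables, and the complete symmetric polynomials $h_k(x_1,\ldots,x_n)$ and $h_k(y_1,\ldots,y_n)$ for $1\le k\le n$.
\end{enumerate}}

The proof in [5] has two long halves. For spanning, four families of relations are derived and then applied, case by case, to the ways in which a monomial can fail to come from a drawing. For independence, a relation between drawings is shown to have no cycle, by following the changes of each column along a chain.

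Other bases for hooks have been found by Garsia and Haiman [8] and by S.~Assaf and Garsia [4] using orbit harmonics, by E.~Allen [3] using bitableaux, and by R.~Adin, J.~Remmel and Y.~Roichman [1], who also reprove (b). Quoting $\dim M_\mu=n!$ from the literature would remove one half of Aval's proof, but would leave the other. We know of no earlier proof of (a) that avoids both.

The proof below avoids both halves, and it does not assume the value of $\dim M_\mu$. The only outside fact it needs is that the complete, the elementary and the power sum symmetric polynomials of positive degree generate the same ideal. In section 2 we recall the drawings and count them by deleting their first column. In section 3 we show that $\dim R/J\le n!$; this is a short form of the straightening to descent monomials found in [1]. Section 4 contains the new step: each $m_D$ is the leading monomial of an explicit element of $M_\mu$. The separate study in [5, section 5] of the elements of $x$-degree $0$, for general $\mu$, is not our subject.

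\section{The drawings and their number}

\subsection{Construction}

The definitions in this subsection are those of [5]. Each of the places $1,\ldots,n-1$ carries a column of cells. There are $L$ {\it $x$-columns}, whose sizes from left to right are $L,L-1,\ldots,1$, and $K$ {\it $y$-columns}, whose sizes from left to right are $K,K-1,\ldots,1$. The two kinds may be interleaved in any way. Each cell is white or contains a cross, and only the number of crosses in each column matters. A column is {\it white} if it has no cross, {\it full} if it has no white cell, and {\it plain} in either case. The last $x$-column has size $1$, so it is always plain.

Such a figure is a {\it drawing} if every $y$-column that has an $x$-column somewhere on its right obeys the following rule.
\begin{quote}
If the first plain $x$-column on its right is white, the $y$-column is not white. If that $x$-column is full, the $y$-column is not full.
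\end{quote}
The set of drawings is $\mathcal D_{K,L}$. The monomial $m_D$ has one factor $x_i$ for each cross in an $x$-column at place $i$, and one factor $y_i$ for each cross in a $y$-column at place $i$.

For instance, let $K=L=1$. The drawings that begin with the $x$-column give $1,\ x_1,\ y_2,\ x_1y_2$, and those that begin with the $y$-column give $y_1,\ x_2$.

\medskip\noindent
{\bf Remark 1:} Suppose that the first plain $x$-column of a drawing is at place $p$, and that the $x$-columns before it are at places $i_1<\dots<i_r$. Then the column at $p$ has size $L-r$, and each of the columns at $i_1,\ldots,i_r$ contains both a cross and a white cell.

\subsection{Enumeration}

The rule only looks to the right. Hence deleting the first column of $D\in\mathcal D_{K,L}$ leaves a drawing $D'$, which belongs to $\mathcal D_{K,L-1}$ or to $\mathcal D_{K-1,L}$. We keep the numbering of the places, so that everything attached to $D'$ is written in the variables of index $2,\ldots,n$.

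\statement{Proposition 1}{There are $n!$ drawings in $\mathcal D_{K,L}$, and their monomials are distinct.}

\proof
We use induction on $n$, the case $n=1$ being trivial. Given $D'$, a first $x$-column can be filled in $L+1$ ways. A first $y$-column can be filled in $K$ ways if $L>0$, and in $K+1=n$ ways if $L=0$. In all cases the total is $n\cdot(n-1)!$.

Suppose that $m_D=m_E$. If $D$ and $E$ begin with the same kind of column, then $D=E$ by induction. Otherwise, say that $D$ begins with an $x$-column and $E$ with a $y$-column. Both columns must be white, so by the rule the first plain $x$-column of $E$ is full. By Remark 1, $m_E$ is divisible by some $x_{i_1}\cdots x_{i_r}x_p^{L-r}$ with $1<i_1<\dots<i_r<p$ and $r<L$. Then $D$ has $x$-columns at $1,i_1,\ldots,i_r,p$. The one at $p$ has size at most $L-r-1$ and cannot hold $L-r$ crosses, a contradiction.
\QED

\section{Proof of the upper bound}

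\subsection{Study of $J$}

We write $\equiv$ for congruence modulo $J$, and $e_k$ for the $k$-th elementary symmetric polynomial.

\statement{Lemma 1}{We have $J\subset I_\mu$ and $e_L(x_2,\ldots,x_n)\equiv(-x_1)^L$.}

\proof
Every monomial of $\Delta_{K,L}$ involves exactly $L$ of the $x$-variables and $K$ of the $y$-variables, all with different indices. So the monomial generators of $J$ lie in $I_\mu$. For $k\ge1$, the operator $\sum_i\partial_{x_i}^k$ sends $\Delta_{K,L}$ to the sum of the determinants obtained by differentiating one column $k$ times. Such a column is zero or a multiple of another column, so the sum vanishes. The same holds for $y$. Thus $I_\mu$ contains the power sums, and hence the $h_k$.

For the congruence, iterate the relation $e_k(x_2,\ldots,x_n)\equiv-x_1e_{k-1}(x_2,\ldots,x_n)$, which expresses that $e_k(x_1,\ldots,x_n)\in J$.
\QED

\subsection{One monomial for each permutation}

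\statement{Proposition 2}{$\dim R/J\le n!$.}

\proof
The monomials divisible by no $x_iy_i$ are the
$$z^a=\prod_{a_i>0}x_i^{a_i}\prod_{a_i<0}y_i^{-a_i},\qquad a\in\Z^n.$$
Order $\Z^n$ by Euclidean norm, and vectors of equal norm lexicographically. Call $a$ {\it reduced} if $z^a$ is not congruent to a linear combination of monomials $z^c$ with $c$ smaller than $a$. Each vector has finitely many predecessors, so the $z^a$ with $a$ reduced span $R/J$.

Let $a$ be reduced. Let $\pi$ be the permutation that {\it sorts} $a$: the list $\pi_1,\ldots,\pi_n$ arranges the indices by decreasing value of $a_i$, with ties in increasing order of index. Equivalently,
\begin{equation}\label{gap}
a_{\pi_k}-a_{\pi_{k+1}}\ \ge\ \begin{cases}1&\text{if }\pi_k>\pi_{k+1},\\ 0&\text{otherwise,}\end{cases}\qquad 1\le k<n.
\end{equation}
Since $z^a\notin J$, at most $L$ entries of $a$ are positive and at most $K$ are negative. Hence $a_{\pi_{L+1}}=0$. We claim that equality holds in (\ref{gap}) for every $k$. Then $\pi$ determines $a$, and the proposition follows.

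Suppose that the $k$-th inequality is strict, and set
$$\begin{array}{llll}
S=\{\pi_1,\ldots,\pi_k\},&\varepsilon=1,&e=e_k(x_1,\ldots,x_n)&\text{if }k\le L,\\[2pt]
S=\{\pi_{k+1},\ldots,\pi_n\},&\varepsilon=-1,&e=e_{n-k}(y_1,\ldots,y_n)&\text{if }k>L.
\end{array}$$
Let $b=a-\varepsilon\one_S$, where $\one_S$ is the indicator vector of $S$. This only lowers the $k$-th difference by one, so $\pi$ also sorts $b$. Expand $z^be\in J$ and discard the multiples of the $x_iy_i$. What remains is a sum of distinct monomials $z^{b+\varepsilon\one_T}$ with $|T|=|S|$. One of them is $z^a$, because $\varepsilon a_i>0$ for $i\in S$. Now
$$\|b+\varepsilon\one_T\|^2=\|b\|^2+|S|+2\varepsilon\sum_{i\in T}b_i.$$
If $\varepsilon=1$, the greatest of these vectors is obtained when $T$ selects the largest entries of $b$, and the leftmost ones in case of a tie. If $\varepsilon=-1$, it is obtained when $T$ selects the smallest entries, and the rightmost ones in case of a tie. In both cases this means $T=S$. So $z^a$ is congruent to a combination of smaller monomials, a contradiction.
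\QED

\noindent
{\bf Remark 2:} The monomials singled out by equality in (\ref{gap}) are the $(L+1)$-th descent monomials of [1], which generalize those of Garsia and D.~Stanton [9]. The idea of reducing to descent monomials is that of [2] and [1]. Using the Euclidean norm merely shortens the comparison of terms.

\section{Proof of the lower bound}

\subsection{Exposition of the method}

From now on monomials are compared in the lexicographic order with
$$x_1>y_1>x_2>y_2>\dots>x_n>y_n,$$
and the {\it leading monomial} of a nonzero polynomial is its greatest one. For each drawing $D$ we shall exhibit an element of $M_\mu$ with leading monomial $m_D$. Extremal monomials are used in a similar way, for one set of variables, in [5, section 5] and in [12]. Row expansions of $\Delta_\mu$ are a familiar tool; see [6].

As in [5], we differentiate $\Delta_\mu$ according to the white cells of $D$. The difference is that the white $x$-columns receive a special treatment. If the column at place $i$ has $w$ white cells, put
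$$P_i=\begin{cases}
y_i^w&\text{for a $y$-column,}\\
x_i^w&\text{for an $x$-column that is not white,}\\
e_w(x_{i+1},\ldots,x_n)&\text{for a white $x$-column.}
\end{cases}$$
Let $P_D=P_1\cdots P_{n-1}$. Note that $P_D=P_1P_{D'}$, and that $P_{D'}$ involves neither $x_1$ nor $y_1$.

For example, take $K=1$, $L=2$, and let $D$ consist of a full $y$-column, a white $x$-column and a full $x$-column, in this order. Then $m_D=y_1x_3$ and $P_D=x_3x_4$. We find
$$P_D(\partial)\Delta_{1,2}=\pm2(y_1-y_2)(x_3-x_4),$$
whose leading monomial is $m_D$. The monomial $x_2^2$ of the white cells would have given $x_1y_3$ instead.

\subsection{The leading monomial}

\statement{Proposition 3}{For $D\in\mathcal D_{K,L}$, the polynomial $F_D=P_D(\partial)\Delta_{K,L}$ is nonzero and has leading monomial $m_D$.}

\proof
We use induction on $n$. For $n=1$ we have $F_D=m_D=1$. For $n>1$, expand along the first row:
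\begin{equation}\label{row}
\Delta_{K,L}=\sum_{j=1}^Lx_1^jA_j+\sum_{j=0}^Ky_1^jB_j.
\end{equation}
The cofactors $A_j$ and $B_j$ involve only the variables of index $2,\ldots,n$. In these variables, $A_L=\pm\Delta_{K,L-1}$ if $L>0$, and $B_K=\pm\Delta_{K-1,L}$ if $K>0$. Let $w$ be the number of white cells in the first column of $D$.

\begin{itemize}
\item {\it The first column is an $x$-column.} Then $P_1(\partial)$ acts on $\Delta_{K,L}$ as $\pm\partial_{x_1}^w$; for a white column this is Lemma 1. By (\ref{row}), the part of $F_D$ of highest degree in $x_1$ is a nonzero scalar multiple of
$$x_1^{L-w}P_{D'}(\partial)A_L=\pm x_1^{L-w}F_{D'}.$$
By induction, the leading monomial is $x_1^{L-w}m_{D'}=m_D$.

\item {\it The first column is a $y$-column.} We claim that $P_D(\partial)$ kills the first sum in (\ref{row}). This is clear if $w>0$ or $L=0$. Otherwise the $y$-column is full, so by the rule the first plain $x$-column is white. By Remark 1, $P_D$ is then divisible by
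$$x_{i_1}\cdots x_{i_r}\,e_{L-r}(x_{p+1},\ldots,x_n),\qquad 1<i_1<\dots<i_r<p.$$
Each monomial of this product involves $L$ of the variables $x_2,\ldots,x_n$, whereas each monomial of $A_j$ involves only $L-1$ of them. This proves the claim.

Thus $F_D$ does not involve $x_1$, and its part of highest degree in $y_1$ is a nonzero scalar multiple of
$$y_1^{K-w}P_{D'}(\partial)B_K=\pm y_1^{K-w}F_{D'}.$$
By induction, the leading monomial is $y_1^{K-w}m_{D'}=m_D$.\QED
\end{itemize}

\subsection{Conclusion}

\noindent{\it Proof of Theorem 1.}
Suppose that $Q=\sum_Ec_Em_E$ belongs to $I_\mu$, where $E$ runs over $\mathcal D_{K,L}$ and the $c_E$ are not all zero. The $m_E$ are distinct by Proposition 1; let $m_D$ be the smallest one with a nonzero coefficient. We have
$$Q(\partial)F_D=P_D(\partial)Q(\partial)\Delta_{K,L}=0.$$
The constant term of $m_E(\partial)F_D$ is a positive multiple of the coefficient of $m_E$ in $F_D$. By Proposition 3, it is zero if $m_E>m_D$ and nonzero if $E=D$. So $Q(\partial)F_D$ has a nonzero constant term, a contradiction.

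The $n!$ derivatives $m_D(\partial)\Delta_\mu$ are therefore linearly independent. Together with Lemma 1 and Proposition 2, this gives
$$n!\ \le\ \dim M_\mu\ =\ \dim R/I_\mu\ \le\ \dim R/J\ \le\ n!.$$
Equality holds throughout. Hence these derivatives form a basis of $M_\mu$, and $I_\mu=J$.
\QED

\noindent
{\bf Remark 3:} The $n!$ polynomials $F_D$ have distinct leading monomials, so they form a second basis of $M_\mu$. This explains Aval's rule: the $m_D$ are exactly the leading monomials of the nonzero elements of $M_\mu$.

\section{References}

\begin{enumerate}

\item R. M. Adin, J. B. Remmel and Y. Roichman, {\it The combinatorics of the Garsia--Haiman modules for hook shapes}, Electron. J. Combin., {\bf 15} (2008), R38.

\item E. E. Allen, {\it The descent monomials and a basis for the diagonally symmetric polynomials}, J. Algebraic Combin., {\bf 3} (1994), 5--16.

\item E. E. Allen, {\it Bitableaux bases for some Garsia--Haiman modules and other related modules}, Electron. J. Combin., {\bf 9} (2002), R36.

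\item S. Assaf and A. M. Garsia, {\it A kicking basis for the two column Garsia--Haiman modules}, Proceedings of FPSAC 2009, Discrete Math. Theor. Comput. Sci. Proc., {\bf AK} (2009), 103--114.

\item J.-C. Aval, {\it Monomial bases related to the $n!$ conjecture}, Discrete Math., {\bf 224} (2000), 15--35; arXiv:0711.0898.

\item F. Bergeron, N. Bergeron, A. M. Garsia, M. Haiman and G. Tesler, {\it Lattice diagram polynomials and extended Pieri rules}, Adv. Math., {\bf 142} (1999), 244--334.

\item A. M. Garsia and M. Haiman, {\it A graded representation model for Macdonald's polynomials}, Proc. Natl. Acad. Sci. USA, {\bf 90} (1993), 3607--3610.

\item A. M. Garsia and M. Haiman, {\it Some natural bigraded $S_n$-modules and $q,t$-Kostka coefficients}, Electron. J. Combin., {\bf 3} (no. 2) (1996), R24.

\item A. M. Garsia and D. Stanton, {\it Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math., {\bf 51} (1984), 107--201.

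\item S. Griffeth, {\it The $n!$ theorem via quaternionic rotation of Cherednik algebras}, preprint (2026), arXiv:2611.27113.

\item M. Haiman, {\it Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc., {\bf 14} (2001), 941--1006.

\item B. Rhoades, T. Yu and Z. Zhao, {\it Harmonic bases for generalized coinvariant algebras}, arXiv:2004.00767 (2020).

\end{enumerate}

\end{document}
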